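# Uniform effectiveness of diffusion synthetic acceleration for discontinuous Galerkin transport in two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that diffusion synthetic acceleration (DSA) of upwind discontinuous Galerkin transport is effective in every optical regime on unstructured polytopic meshes. For fixed polynomial degree and bounded material contrast, the modified interior penalty (MIP) iteration has a contraction factor bounded away from one, independently of the mesh size, the mean free path, the scattering ratio and the angular quadrature. A simpler diffusion form gives a condition number that is also independent of the degree, and so does fully consistent DSA. For media made of blocks that are not optically thin, the simpler form gives a bound independent of the jumps of the cross sections. Examples show that MIP has neither of the last two properties.

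## 1. Introduction

Source iteration for the transport equation stalls in thick, highly scattering media. DSA corrects each transport sweep by a diffusion solve. Since Alcouffe [2], the central question has been whether a given DSA scheme converges at a rate independent of the optical thickness of the cells. In several dimensions, the evidence for this has been Fourier analysis and computation [1, 7, 20, 21].

**Previous results.** Let $\sigma$ be the total cross section, $c$ the scattering ratio, $h_K$ the cell diameter and $p$ the polynomial degree.

- Fourier analysis gives the rate $0.2247c$ for the undiscretised problem in an infinite homogeneous medium [1]. Ashby et al. [3] treated asymptotic limits on finite slabs. Schlottbom [19] recently proved the bound $0.2247c$ for arbitrary heterogeneous slabs and conforming even-parity discretisations. His result is one-dimensional.
- For other variational schemes, the proved rate is $c$ [11, 18]. This degenerates as $c\to1$.
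- For multidimensional upwind discontinuous Galerkin (DG) methods, Haut, Southworth, Maginot and Tomov [14] proved rapid convergence as the mean free path tends to zero on a fixed mesh.
- Calloo, Evans, Madiot and Pryer [6] proved that, for constant coefficients, MIP-DSA on polytopic meshes contracts by $O(\mathrm{Kn})$ when $\mathrm{Kn}=\max_Kp^2/(\sigma h_K)$ is sufficiently small.

The last two results are perturbative and require every cell to be optically thick. For any fixed physical problem, their hypothesis fails once the mesh is refined.

At strong material discontinuities, multidimensional DSA is known to degrade [20, 22]. Azmy [4] obtained an impossibility result for a class of cell-centred preconditioners in layered media.

**New results.** We remove the restriction on the optical thickness of the cells.

1. The MIP iteration of [6] contracts uniformly for thin, intermediate and thick cells, and for mixtures of them (Theorem 1).
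2. A diffusion form without consistency terms is uniformly effective in both $h$ and $p$, on arbitrarily graded meshes. The same holds for fully consistent DSA (Theorem 2).
3. With a Robin-type coupling at material interfaces, this form remains effective under arbitrarily large jumps between blocks that are not optically thin (Theorem 3).
4. MIP is not uniform in the degree or in the size of the jumps (Proposition 4).

To my knowledge, these are the first bounds for multidimensional upwind DG transport on unstructured meshes that are uniform over all optical regimes. The proofs use no expansion in the mean free path. They show that the transport and diffusion energies are both equivalent to one mesh-independent functional (Theorem 6).

## 2. Setting and main results

### 2.1 Discretisation

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz polytope, and fix $\gamma\in(0,\frac12)$. The mesh is a finite partition of $\Omega$ into polytopes $K$ of diameter $h_K$, each star-shaped with respect to a ball $B(x_K,\gamma h_K)$. The number and sizes of the faces are unrestricted.

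Let $V$ be the space of functions that are polynomials of total degree at most $p_K\ge0$ on each $K$. Set $p=\max\{1,\max_Kp_K\}$. Write $\Pi$ for the $L^2$ projection onto $V$ and $\nabla_h$ for the cellwise gradient. By [8, Lemma 4.4],
$$
\|v\|_{\partial K}^2\le C_{\rm tr}\,p^2h_K^{-1}\|v\|_K^2\qquad(v\in V),\tag{2.1}
$$
for example with $C_{\rm tr}=2(d+1)/\gamma$.

Let $\mathcal F$ be the union of the faces. Each face has a unit normal $n$ pointing from a cell $K^+$ to a cell $K^-$. Set $[v]=v^+-v^-$ and $\{v\}=\frac12(v^++v^-)$. On $\partial\Omega$, the normal points outward and $v^-=0$.

The ordinates $\omega_m\in\mathbb S^{d-1}$ have weights $w_m>0$, and the quadrature is invariant under $\omega\mapsto-\omega$. Writing $\langle f_m\rangle=\sum_mw_mf_m$, we assume $\langle1\rangle=1$ and $\langle\omega_m\otimes\omega_m\rangle=I/d$.

The cross sections are constant on each cell, with $0<\sigma_s\le\sigma$. Put
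$$
\sigma_a=\sigma-\sigma_s,\qquad c=\sigma_s/\sigma,\qquad \bar c=\max c\le1,\qquad D=1/(d\sigma).
$$
Pure scattering is allowed. For a weight $\alpha\ge0$, write $\|v\|_\alpha^2=(\alpha v,v)$. A set as a subscript denotes the $L^2$ norm on that set.

For cellwise $H^1$ functions, the upwind form is
$$
\begin{aligned}
b_m(u,v)&=-(u,\omega_m\cdot\nabla_hv)+\int_{\mathcal F}(\omega_m\cdot n)\,u^{\rm up}[v]\\
&=(\omega_m\cdot\nabla_hu,v)-\int_{\mathcal F}(\omega_m\cdot n)\,[u]\,v^{\rm dn},
\end{aligned}\tag{2.2}
$$
where "up" and "dn" denote the upwind and downwind traces. Reversing $\omega_m$ transposes $b_m$, and
$$
b_m(v,v)=|v|_m^2:=\tfrac12\int_{\mathcal F}|\omega_m\cdot n|\,[v]^2 .
$$

For $u\in V$, the sweep computes $\psi_m\in V$ and $Tu\in V$ from
$$
b_m(\psi_m,v)=(\sigma(u-\psi_m),v)\quad\forall v\in V,\qquad Tu=\langle\psi_m\rangle.\tag{2.3}
$$
By the reversal symmetry, $T$ is self-adjoint for $(\sigma\,\cdot,\cdot)$. The discrete transport problem with vacuum inflow is $(I-Tc)\phi=g$, where $g$ is the uncollided flux.

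### 2.2 The accelerated iteration

Let $a$ be a symmetric positive definite form on $V$, and let $\mathsf A$ be the operator of $a+(\sigma_a\,\cdot,\cdot)$. One DSA step is
$$
\phi^{k+1/2}=Tc\,\phi^k+g,\qquad
\phi^{k+1}=\phi^{k+1/2}+\mathsf A^{-1}\sigma_s(\phi^{k+1/2}-\phi^k).
$$
Its error propagator is $I-\mathsf M_a$, where
$$
\mathsf M_a=\mathsf N^{-1}\mathsf S,\qquad \mathsf S=\sigma_s(I-Tc),\qquad \mathsf N^{-1}=\sigma_s^{-1}+\mathsf A^{-1}.
$$
Both $\mathsf S$ and $\mathsf N$ are symmetric. Hence the spectral radius $\rho(I-\mathsf M_a)$ is the contraction factor in the $\mathsf N$-norm, and $\mathsf N^{-1}$ can be used as a conjugate gradient preconditioner.

The **MIP form** of Wang and Ragusa [20], with the penalty of [6], is
$$
a_{\rm MIP}(u,v)=(D\nabla_hu,\nabla_hv)+\int_{\mathcal F}\Big(\tau[u][v]-\{D\nabla_hu\}\cdot n\,[v]-\{D\nabla_hv\}\cdot n\,[u]\Big),
$$
$$
\tau=\max\Big\{\beta,\ \frac{C_{\rm tr}p^2}{2\vartheta^2}\max_{K=K^\pm}\frac{D_K}{h_K}\Big\},\qquad \beta=\tfrac12\langle|\omega_m\cdot n|\rangle,\qquad 0<\vartheta<1 .
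$$
On $\partial\Omega$, only $K^+$ enters the maximum.

**Fully consistent DSA** [21] instead takes the zeroth and first angular moments of the DG equations and closes them with a flux that is affine in $\omega$. Precisely, let $\tilde T$ be the Galerkin approximation of (2.3), averaged over $m$, with trial and test functions $v_0+\omega_m\cdot v_1$, where $v_0\in V$ and $v_1\in V^d$. The correction $\delta$ solves $\delta=\tilde Tc(\delta+\phi^{k+1/2}-\phi^k)$. The preconditioned operator is therefore
$$
\mathsf M_{\rm FC}=(I-\tilde Tc)^{-1}(I-Tc).
$$

### 2.3 The media

Fix $\Lambda\ge1$. We consider two cases.

**Case A (bounded contrast).** Assume $\max\sigma\le\Lambda\min\sigma$. Set $\Gamma=\partial\Omega$.

**Case B (arbitrary contrast).** The domain is partitioned into open convex polytopes $P$, called blocks, each a union of cells. Set $\Gamma=\bigcup_P\partial P$. For some $H>0$, assume the following.

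- **(B1)** Each block has diameter at most $H$ and contains a ball $B(x_P,\gamma H)$. Each $(d-1)$-dimensional interface $F=\partial P\cap\partial P'$ contains a point $x_F$ with $B(x_F,\gamma H)\cap(\partial P\cup\partial P')\subset F$.
- **(B2)** With $\sigma_P=\min_P\sigma$, we have $\sigma_PH\ge\gamma$ and $\max_P\sigma\le\Lambda\sigma_P$.
- **(B3)** For each ordinate, the blocks can be ordered so that flow across interfaces goes from earlier to later blocks.
- **(B4)** For each $P$ and $x\in\partial P$, the ordinates satisfying $\omega_m\cdot n_P\ge\gamma$ a.e. on $\partial P\cap B(x,2\gamma H)$ have total weight at least $\gamma$. Here $n_P$ is the outward normal.

**No relation is assumed between the cross sections of different blocks.**

For example, an array of congruent squares or cubes satisfies (B1) and (B3) for small $\gamma$. It satisfies (B4) if each quadrant or octant contains ordinates of total weight at least $\gamma$ whose components all have modulus at least $\gamma$. This covers layers, lattices and checkerboards, with unstructured meshes inside the blocks.

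In both cases, define the **penalty-only form**
$$
a_\star(u,v)=(D\nabla_hu,\nabla_hv)+\int_{\mathcal F}\tau_\star[u][v],\qquad
\tau_\star=\begin{cases}1&\text{on }\Gamma,\\[2pt] 1+\big(\max_{K=K^\pm}\sigma_Kh_K\big)^{-1}&\text{on }\mathcal F\setminus\Gamma.\end{cases}\tag{2.4}
$$
It has no consistency terms and no factor $p^2$. Off $\Gamma$, the optically thicker cell sets the penalty, as in harmonically weighted DG methods [12]. On $\Gamma$, the penalty stays bounded under refinement. This form is used only in the preconditioner, so it does not change the transport solution.

**Constants.** The constants $C$, and those implied by $\lesssim$ and $\simeq$, depend only on $d,\gamma,\Lambda$ and, in Case A, on the shape of $\Omega$. For MIP they may also depend on $\vartheta$ and $C_{\rm tr}$. They do not depend on the cell sizes, the degrees, the magnitude of $\sigma$, the scattering ratio, or the numbers of faces, blocks and ordinates.

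### 2.4 Results

**Theorem 1 (MIP in all regimes).** *Let $p_K=p\ge1$ for all $K$, and put $\mathrm{Kn}=\max_Kp^2/(\sigma_Kh_K)$.*

*(i) For all cross sections, $\operatorname{spec}\mathsf M_{\rm MIP}\subset(0,(1-\vartheta^2)^{-1}]$. In particular, MIP-DSA converges whenever $\vartheta^2<\frac12$.*

*(ii) Assume Case A and $h_K\ge\gamma h_{K'}$ for cells sharing a face. Put $\alpha=\big(C(1+\min\{p,\mathrm{Kn}\})\big)^{-1}$. Then $\lambda_{\min}(\mathsf M_{\rm MIP})\ge\alpha$ and*
$$
\rho(I-\mathsf M_{\rm MIP})\le\bar c\,\max\Big\{\frac{\vartheta^2}{1-\vartheta^2},\ 1-\alpha\Big\}.
$$

Thus, for fixed $p$ and $\vartheta^2<\frac12$, the factor is bounded away from one for every value of $\mathrm{Kn}$, even when $c\equiv1$.

**Theorem 2 (uniformity in $h$ and $p$).** *In Case A, the spectra of $\mathsf M_\star$ and $\mathsf M_{\rm FC}$ lie in $[C^{-1},C]$.*

**Theorem 3 (uniformity in the contrast).** *In Case B, the spectrum of $\mathsf M_\star$ lies in $[(Cp^2)^{-1},Cp^2]$.*

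Theorems 2 and 3 need no relation between the sizes or degrees of neighbouring cells. Conjugate gradients reduce the error by a factor $\epsilon$ in $O(\log(1/\epsilon))$ sweeps and diffusion solves in Case A, and in $O(p^2\log(1/\epsilon))$ in Case B. The formula for $\mathsf N^{-1}$ shows that $\mathsf A^{-1}$ may be replaced by any spectrally equivalent symmetric approximation.

**Proposition 4 (limits of MIP).** *Let $d=2$ and $c\equiv1$, and fix a quadrature with an ordinate in each open quadrant.*

*(i) There are homogeneous problems on a square, with $p\to\infty$, for which $\rho(I-\mathsf M_{\rm MIP})\ge1-Cp^{-2/3}$.*

*(ii) There are two-block problems satisfying Case B with fixed constants, with $p=1$, uniform meshes and $\max\sigma/\min\sigma\to\infty$, for which $\rho(I-\mathsf M_{\rm MIP})\ge1-C(\max\sigma/\min\sigma)^{-1/2}$.*

## 3. Reduction to a comparison of energies

For $u\in V$, define
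$$
\mathcal E(u)=(\sigma(u-Tu),u),\qquad
\mathcal K_a(u)=\min_{v\in V}\big(\|u-v\|_\sigma^2+a(v,v)\big).
$$
Testing (2.3) with $\psi_m$ gives
$$
\mathcal E(u)=\big\langle\|u-\psi_m\|_\sigma^2+|\psi_m|_m^2\big\rangle.\tag{3.1}
$$

The following lemma is an analogue of the min–max characterisation in [19].

**Lemma 5.** *If $\alpha\mathcal K_a\le\mathcal E\le\alpha'\mathcal K_a$ with $0\le\alpha\le1\le\alpha'$, then*
$$
\operatorname{spec}\mathsf M_a\subset[1-\bar c(1-\alpha),\,1+\bar c(\alpha'-1)]\subset[\alpha,\alpha'].
$$
*If $c\equiv1$, then $\lambda_{\min}(\mathsf M_a)=\min_{u\ne0}\mathcal E(u)/\mathcal K_a(u)$.*

*Proof.* Put $W=(\sigma c(1-c)u,u)$. Directly, $(\mathsf Su,u)=W+\mathcal E(cu)$. Since $\mathsf N=(\sigma_s^{-1}+\mathsf A^{-1})^{-1}$,
$$
(\mathsf Nu,u)=\min_{v\in V}\big(\|u-v\|_{\sigma_s}^2+\|v\|_{\sigma_a}^2+a(v,v)\big).
$$
The pointwise identity
$$
\sigma_s(u-v)^2+\sigma_av^2=\sigma(cu-v)^2+\sigma c(1-c)u^2
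$$
gives $(\mathsf Nu,u)=W+\mathcal K_a(cu)$. The Rayleigh quotient of $\mathsf M_a$ is therefore
$$
1+\frac{\mathcal E(cu)-\mathcal K_a(cu)}{W+\mathcal K_a(cu)}.
$$
Finally, $(1-\bar c)\mathcal K_a(cu)\le(1-\bar c)\|cu\|_\sigma^2\le\bar c\,W$. Hence $\mathcal K_a(cu)\le\bar c\,(W+\mathcal K_a(cu))$, and the claims follow. ∎

Let $Z=H_0^1(\Omega)$ in Case A and $Z=\prod_PH^1(P)$ in Case B. Define
$$
X(u,z)^2=\|u-z\|_\sigma^2+\|\nabla_hz\|_{1/\sigma}^2,\qquad
\mathcal C(u)=\inf_{z\in Z}\big(X(u,z)^2+\|[z]\|_\Gamma^2\big),
$$
and write $\|z\|_{1,\sigma}=X(0,z)$. In Case A the jump term vanishes. The functional $\mathcal C$ does not involve the mesh, the degrees or the quadrature.

**Theorem 6 (energy equivalence).** *Let $\mu=1$ in Case A and $\mu=p^2$ in Case B. For all $u\in V$,*
$$
\mathcal K_\star(u)\simeq\mathcal C(u),\qquad \mu^{-1}\mathcal C(u)\lesssim\mathcal E(u)\lesssim\mu\,\mathcal C(u).
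$$

Sections 4–7 prove this theorem.

## 4. Estimates on one cell

We use the standard approximation estimate
$$
\|z-\Pi z\|_K\lesssim\frac{h_K}{p_K+1}\|\nabla z\|_K\qquad(z\in H^1(K)).\tag{4.1}
$$
It follows by extending $z$ minus its mean to a cube and approximating there [5]. The rescaled cells are uniformly Lipschitz, so the constant is uniform.

Place the origin at $x_K$. Star-shapedness gives $x\cdot n_K\ge\gamma h_K$ on $\partial K$. For $\zeta\in H^1(K)$, the divergence theorem yields
$$
\gamma h_K\|\zeta\|_{\partial K}^2\le d\|\zeta\|_K^2+2(\zeta,x\cdot\nabla\zeta)_K.\tag{4.2}
$$
In particular,
$$
\|\zeta\|_{\partial K}^2\lesssim h_K^{-1}\|\zeta\|_K^2+\|\zeta\|_K\|\nabla\zeta\|_K.\tag{4.3}
$$

The next lemma is the source of the uniformity in $p$.

**Lemma 7.** *Let $z\in H^1(K)$ and $\varepsilon=\|z-\Pi z\|_K$.*

*(a) $\|z-\Pi z\|_{\partial K}^2\lesssim\varepsilon\|\nabla z\|_K$.*

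*(b) There is a polynomial $Jz$ of degree at most $p_K$ such that*
$$
\|z-Jz\|_K\lesssim\varepsilon,\qquad\|\nabla Jz\|_K\lesssim\|\nabla z\|_K,\qquad\|z-Jz\|_{\partial K}^2\lesssim\varepsilon\|\nabla z\|_K.
$$

*Proof.* Rescale so that $x_K=0$ and $h_K=1$. By (4.1), $\varepsilon\le C_0\|\nabla z\|_K$.

(a) Let $\zeta=z-\Pi z$. The polynomial $x\cdot\nabla\Pi z$ has degree at most $p_K$, so it is orthogonal to $\zeta$. Thus (4.2) gives
$$
\gamma\|\zeta\|_{\partial K}^2\le d\varepsilon^2+2(\zeta,x\cdot\nabla z)_K\le(dC_0+2)\,\varepsilon\|\nabla z\|_K.
$$

(b) Fix $\theta\in C_c^\infty(B(0,\gamma))$ with $\theta\ge0$ and $\int\theta=1$. For $0<t\le\frac12$, set
$$
\Theta_tf(x)=\int f((1-t)x+ty)\,\theta(y)\,dy.
$$
This operator does not increase polynomial degree. For $y\in B(0,\gamma)$, the map $x\mapsto(1-t)x+ty$ sends $K$ into $K$ and has Jacobian at least $2^{-d}$. Minkowski's inequality gives, in $L^2(K)$,
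$$
\begin{gathered}
\|\Theta_tf\|\lesssim\|f\|,\qquad\|\nabla\Theta_tf\|\lesssim\|\nabla f\|,\\
\|f-\Theta_tf\|\lesssim t\|\nabla f\|,\qquad\|\nabla\Theta_tf\|\lesssim t^{-1}\|f\|.
\end{gathered}
$$
For the third bound, integrate the $t$-derivative. For the fourth, use $\nabla_x=\frac{1-t}{t}\nabla_y$ on $f((1-t)x+ty)$ and integrate by parts in $y$.

If $\varepsilon=0$, take $Jz=z$. Otherwise take $t=\varepsilon/(2C_0\|\nabla z\|_K)$ and
$$
Jz=\Theta_t\Pi z=\Theta_tz-\Theta_t(z-\Pi z).
$$
The four bounds give the first two claims, and (4.3) gives the third. ∎

Degree-optimal trace estimates for $\Pi$ were obtained by orthogonal expansions on tensor-product cells [15] and simplices [9, 17]. Part (a) gives such an estimate on all our cells. The averaging in (b) is of the kind used in regularised Poincaré operators [10].

We record three consequences of these cell estimates.

**Approximation.** Let $u\in V$ and $z\in Z$, and apply $J$ cell by cell. On each cell, $\varepsilon\le\|z-u\|_K$. Lemma 7(b) and (4.1) give
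$$
X(u,Jz)^2+\sum_K\Big(1+\frac{p_K+1}{\sigma_Kh_K}\Big)\|z-Jz\|_{\partial K}^2\lesssim X(u,z)^2.\tag{4.4}
$$

**Traces.** On $\mathcal F\setminus\Gamma$, let $\zeta^\sharp$ be the trace from an adjacent cell $K$ with the larger value of $\sigma_Kh_K$. For that cell, $\tau_\star^{-1}\le\min\{1,\sigma_Kh_K\}$. By (4.3), every cellwise $H^1$ function satisfies
$$
\int_{\mathcal F\setminus\Gamma}\tau_\star^{-1}|\zeta^\sharp|^2\lesssim\|\zeta\|_{1,\sigma}^2.\tag{4.5}
$$

**Non-polynomial test functions.** Let $\psi_m$ solve (2.3), and let $\varphi$ be cellwise $H^1$. Both $\sigma(u-\psi_m)$ and $\omega_m\cdot\nabla_h\psi_m$ belong to $V$. Testing with $\Pi\varphi$ and using the second form in (2.2), we get
$$
\begin{gathered}
b_m(\psi_m,\varphi)=(\sigma(u-\psi_m),\varphi)+R_m(\varphi),\\
R_m(\varphi)=-\int_{\mathcal F}(\omega_m\cdot n)[\psi_m](\varphi-\Pi\varphi)^{\rm dn}.
\end{gathered}\tag{4.6}
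$$
Lemma 7(a) and the best approximation property of $\Pi$ give
$$
|R_m(\varphi)|\lesssim|\psi_m|_m\,X(v,\varphi)\qquad\text{for every }v\in V.\tag{4.7}
$$
This bound holds for every value of $\sigma_Kh_K$ and $p_K$.

## 5. Regularity at the scale of the mean free path

In Case A, extend $u$ by zero and $\sigma$ by $\min\sigma$ to $\mathbb R^d$. Put $Q=H^1(\mathbb R^d)^d$, with norms taken over $\mathbb R^d$. In Case B, put $Q=\prod_PH_0^1(P)^d$. In both cases,
$$
\|q\|_\Gamma\lesssim\|q\|_{1,\sigma}\qquad(q\in Q).\tag{5.1}
$$
Indeed, in Case B the trace vanishes. In Case A, $\partial\Omega$ lies in finitely many hyperplanes, and on each of them $\int|q|^2\le2\|q\|_{\mathbb R^d}\|\nabla q\|_{\mathbb R^d}$.

Define
$$
\|u\|_*=\sup_{0\ne q\in Q}\frac{|(u,\operatorname{div}q)|}{\|q\|_{1,\sigma}}.
$$

**Lemma 8.** *For $u\in V$, we have $\|u\|_*^2\lesssim\mathcal E(u)$ and $\|u\|_*^2\lesssim\mathcal K_\star(u)$.*

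*Proof.* Given $q\in Q$, set $\varphi_m=\omega_m\cdot q$. Then $\langle\omega_m\cdot\nabla\varphi_m\rangle=d^{-1}\operatorname{div}q$. Since $\varphi_m$ has no interior jumps,
$$
b_m(\psi_m,\varphi_m)=-(\psi_m,\omega_m\cdot\nabla\varphi_m)+\int_{\partial\Omega}(\omega_m\cdot n)_+\psi_m\varphi_m.
$$
Combining this with (4.6) gives
$$
\frac1d(u,\operatorname{div}q)=\Big\langle(u-\psi_m,\ \omega_m\cdot\nabla\varphi_m-\sigma\varphi_m)-R_m(\varphi_m)+\int_{\partial\Omega}(\omega_m\cdot n)_+\psi_m\varphi_m\Big\rangle.
$$
By (3.1), (5.1), and (4.7) with $v=0$, the right side has modulus at most $C\mathcal E(u)^{1/2}\|q\|_{1,\sigma}$.

For any $v\in V$, cellwise integration by parts gives
$$
(u,\operatorname{div}q)=(u-v,\operatorname{div}q)-(\nabla_hv,q)+\int_{\mathcal F}[v]\,q\cdot n.
$$
By (4.5) and (5.1), this has modulus at most $C\big(\|u-v\|_\sigma^2+a_\star(v,v)\big)^{1/2}\|q\|_{1,\sigma}$. Minimise over $v$. ∎

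We now use Bogovskiĭ's theorem [13, Lemma III.3.1]. If $U$ is star-shaped with respect to a ball of radius comparable to $\operatorname{diam}U$, then every $f\in L^2(U)$ of mean zero equals $\operatorname{div}q$ for some $q\in H_0^1(U)^d$ with
$$
(\operatorname{diam}U)^{-1}\|q\|_U+\|\nabla q\|_U\lesssim\|f\|_U.
$$
Its use for parameter-uniform estimates is familiar from singularly perturbed Stokes problems [16].

**Lemma 9.** *For each $u\in L^2(\Omega)$ there is $z\in Z$ with $X(u,z)\lesssim\|u\|_*$.*

*Proof.* In Case A, regard $P=\mathbb R^d$ as the only block, with $\sigma_P=\min\sigma$. In each block, put $r=\gamma/\sigma_P$, choose a maximal $r$-separated set $\{x_i\}\subset P$, and let $U_i=P\cap B(x_i,4r)$.

The sets $U_i$ are convex and have bounded overlap. Each contains a ball of radius $\gamma r$. In Case B, this follows by shrinking $P$ about $x_i$ by the factor $r/H$, which is at most one by (B2).

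Let $u_i$ be the mean of $u$ on $U_i$. Choose $q_i\in H_0^1(U_i)^d$ with
$$
\operatorname{div}q_i=u-u_i,\qquad r^{-1}\|q_i\|+\|\nabla q_i\|\lesssim\|u-u_i\|_{U_i}.
$$
Define
$$
\Sigma=\sum_P\sum_i\sigma_P\|u-u_i\|_{U_i}^2,\qquad q=\sum_P\sum_i\sigma_Pq_i\in Q.
$$
Only finitely many terms are nonzero. We have $(u,\operatorname{div}q)=\Sigma$, and bounded overlap gives $\|q\|_{1,\sigma}^2\lesssim\Sigma$. Hence $\Sigma\lesssim\|u\|_*^2$.

In Case A, we next modify the means near the boundary. If $B(x_i,2r)\not\subset\Omega$, then $|U_i\setminus\Omega|\gtrsim|U_i|$, because $\Omega$ is bounded and Lipschitz. Since $u=0$ outside $\Omega$, it follows that $|U_i|u_i^2\lesssim\|u-u_i\|_{U_i}^2$. Replacing all such $u_i$ by zero therefore increases $\Sigma$ by at most a constant factor.

On each block, take a Lipschitz partition of unity $\{\eta_i\}$ with $\eta_i\ge0$, $\eta_i=0$ outside $B(x_i,2r)$, and $|\nabla\eta_i|\lesssim r^{-1}$. Put $z=\sum_i\eta_iu_i$. In Case A, this function vanishes outside $\Omega$. Thus $z\in Z$ in both cases. Finally,
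$$
u-z=\sum_i\eta_i(u-u_i),\qquad\nabla z=\sum_i(u_i-u)\nabla\eta_i,
$$
so $X(u,z)^2\lesssim\Sigma$. ∎

## 6. Material interfaces

This section concerns Case B only. Fix $u\in V$ and $z\in Z$, and put $e_m=\psi_m-z$. Define the local energies
$$
Y_{m,P}=\int_P\Big(\sigma|u-\psi_m|^2+\sigma|u-z|^2+\sigma^{-1}|\nabla z|^2\Big)+\int_{\mathcal F\cap\bar P}|\omega_m\cdot n|[\psi_m]^2 .
$$
By (3.1),
$$
\sum_P\langle Y_{m,P}\rangle\lesssim Y:=\mathcal E(u)+X(u,z)^2.
$$

**Lemma 10 (weighted flux balance).** *Let $\chi$ be Lipschitz on $P$, with $|\chi|\lesssim1$ and $|\nabla\chi|\lesssim\sigma_P$. With traces of $e_m$ taken from $P$,*
$$
\Big|\int_{\partial P}(\omega_m\cdot n_P)\chi e_m^2\Big|\le2\int_{\partial P}|\omega_m\cdot n|\,|[\psi_m]|\,|\chi e_m|+Cp^2Y_{m,P}.\tag{6.1}
$$
*If $(\omega_m\cdot n_P)\chi$ does not change sign on $\partial P$, then*
$$
\int_{\partial P}|\omega_m\cdot n|\,|\chi|\,e_m^2\lesssim p^2Y_{m,P}.\tag{6.2}
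$$

*Proof.* Drop the index $m$. Let $\varphi=\chi e$ on $P$ and $\varphi=0$ elsewhere. On faces inside $P$ we have $[e]=[\psi]$, so
$$
(\omega\cdot n)[e^2]=2(\omega\cdot n)[\psi]e^{\rm dn}+|\omega\cdot n|[\psi]^2.
$$
Apply the divergence theorem to $\omega\chi e^2$ on each cell of $P$, and use (2.2) and (4.6). This gives
$$
\begin{aligned}
\int_{\partial P}(\omega\cdot n_P)\chi e^2={}&\int_P(\omega\cdot\nabla\chi)e^2+2\big(\sigma(u-\psi)-\omega\cdot\nabla_h z,\varphi\big)-\int_{\mathcal F\cap P}|\omega\cdot n|\chi[\psi]^2\\
&+2\int_{\partial P}(\omega\cdot n)[\psi]\varphi^{\rm dn}+2R(\varphi).
\end{aligned}
$$
The first three terms on the right are bounded by $CY_{m,P}$. The fourth is bounded by the boundary term in (6.1).

It remains to estimate $R(\varphi)$. On a cell $K\subset P$, let $\chi_K$ be a value of $\chi$, and put $\delta=\sup_K|\chi-\chi_K|$. Then $\delta\lesssim\min\{1,\sigma_Kh_K\}$, so $\delta^2/h_K\lesssim\sigma_K$. On $K$,
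$$
\varphi-\Pi\varphi=(I-\Pi)\big((\chi-\chi_K)e\big)-\chi_K(z-\Pi z),\qquad e=\Pi e-(z-\Pi z).
$$
Apply (2.1) to $\Pi e$ and to $\Pi((\chi-\chi_K)e)$, and then use Lemma 7(a):
$$
\begin{aligned}
\|\varphi-\Pi\varphi\|_{\partial K}^2&\lesssim p^2\delta^2h_K^{-1}\|e\|_K^2+\|z-\Pi z\|_{\partial K}^2\\
&\lesssim p^2\sigma_K\|e\|_K^2+\|u-z\|_K\|\nabla z\|_K.
\end{aligned}
$$
Summation and Cauchy–Schwarz give $|R(\varphi)|\lesssim p^2Y_{m,P}$. This proves (6.1). Young's inequality then gives (6.2). ∎

**Lemma 11.** *We have*
$$
\Big\langle\int_\Gamma|\omega_m\cdot n|\,|e_m^{\rm up}|^2\Big\rangle\lesssim p^2Y+\|[z]\|_\Gamma^2,\tag{6.3}
$$
$$
\|[z]\|_\Gamma^2\lesssim p^2Y.\tag{6.4}
$$

*Proof of (6.3).* Fix $m$ and drop the index. We construct a bounded weight that increases across every interface in the direction of the flow.

Take a nonnegative partition of unity $\{\eta_j\}$ on $\mathbb R^d$ with bounded overlap, supports of diameter $O(H)$, and $|\nabla\eta_j|\lesssim H^{-1}$. By (B1), boundedly many closed blocks meet $\operatorname{supp}\eta_j$. Number them $k_j(P)=1,2,\dots$ in the order given by (B3), and put $k_j(P)=0$ for the other blocks. Set
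$$
\chi|_P=\sum_jk_j(P)\eta_j.
$$
By (B2), this weight is admissible in Lemma 10. On interfaces with $\omega\cdot n\ne0$, it satisfies $\chi^{\rm dn}-\chi^{\rm up}\ge1$. Hence
$$
(\chi e^2)^{\rm dn}-(\chi e^2)^{\rm up}\ge\tfrac12|e^{\rm up}|^2-C[e]^2.
$$
This also holds on $\partial\Omega$, where both traces of $e$ are bounded in modulus by $|[e]|$.

The integral of the left side against $|\omega\cdot n|$ over $\Gamma$ equals $-\sum_P\int_{\partial P}(\omega\cdot n_P)\chi e^2$. Therefore (6.1) gives
$$
\int_\Gamma|\omega\cdot n||e^{\rm up}|^2\lesssim\int_\Gamma|\omega\cdot n|\Big([e]^2+|[\psi]|\big(|e^{\rm up}|+|[e]|\big)\Big)+p^2\sum_PY_{m,P}.
$$
Use $[e]=[\psi]-[z]$, absorb the term containing $e^{\rm up}$ by Young's inequality, and average over $m$.

*Proof of (6.4).*

**Step 1: traces from one block.** Cover $\partial P$ by boundedly many balls $B_j$ of radius $\gamma H$ centred on $\partial P$. Let $I_j$ be the set of ordinates given by (B4) at the centre of $B_j$. Apply (6.2) with a nonnegative cutoff equal to one on $B_j$ and vanishing outside the doubled ball. This gives
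$$
\big\|e_m|_P\big\|_{\partial P\cap B_j}^2\lesssim p^2Y_{m,P}\qquad(m\in I_j).\tag{6.5}
$$
On $\partial\Omega$ we have $z=[\psi_m]-e_m$. For $m\in I_j$, we also have $|\omega_m\cdot n|\ge\gamma$ on $\partial P\cap B_j$. Since $I_j$ has weight at least $\gamma$, summation over $m\in I_j$ and over $j$ gives
$$
\|z\|_{\partial P\cap\partial\Omega}^2\lesssim p^2\langle Y_{m,P}\rangle.
$$

**Step 2: an interface away from its edges.** Let $F=\partial P\cap\partial P'$, labelled so that $\sigma_P\le\sigma_{P'}$. Set
$$
s=\frac{\gamma}{2\sigma_{P'}H}\le\frac12,\qquad\Phi(y)=(1-s)y+sx_F\quad(y\in F).
$$
By (B1), $P'$ contains a half-ball of radius $\gamma H$ centred at $x_F$, with its flat side in $F$. By convexity, it contains such a half-ball of radius $s\gamma H$ at each point of $\Phi(F)$. Thus
$$
\chi'=\min\big\{1,\ \operatorname{dist}(\cdot,\partial P'\setminus F)/(s\gamma H)\big\}
$$
equals one on $\Phi(F)$, vanishes on $\partial P'\setminus F$, and satisfies $|\nabla\chi'|\lesssim\sigma_{P'}$.

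Since $F$ is flat, (6.2) applies on $P'$ for every $m$:
$$
\int_{\Phi(F)}|\omega_m\cdot n|\,\big|e_m|_{P'}\big|^2\lesssim p^2Y_{m,P'}.
$$
On $\Phi(F)\cap B_j$, combine this with (6.5) and $[z]=[\psi_m]-[e_m]$ for $m\in I_j$. Summing as in Step 1 gives
$$
\|[z]\|_{\Phi(F)}^2\lesssim p^2\langle Y_{m,P}+Y_{m,P'}\rangle.\tag{6.6}
$$

**Step 3: the whole interface.** For $y\in F$, join $y$ and $\Phi(y)$ to the point $(1-s)y+sx_P$ by the paths
$$
t\mapsto(1-t)y+tx_P,\qquad t\mapsto(1-s)y+(s-t)x_F+tx_P,\qquad0\le t\le s.
$$
Both paths have speed at most $H$. Each family maps $F\times(0,s)$ injectively into $P$, with Jacobian at least $2^{1-d}\gamma H$. Integrating $\nabla z$ along the paths and using Cauchy–Schwarz, we obtain
$$
\big\|z|_P-z|_P\circ\Phi\big\|_F^2\lesssim sH\|\nabla z\|_P^2.
$$
The same estimate holds for $P'$. Since $sH\lesssim\sigma_{P'}^{-1}\le\sigma_P^{-1}$, the right sides are bounded by $C\langle Y_{m,P}\rangle$ and $C\langle Y_{m,P'}\rangle$ respectively.

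Hence (6.6) holds with $F$ in place of $\Phi(F)$. Each block has boundedly many neighbours, so summation over the interfaces, together with Step 1, proves (6.4). ∎

## 7. Proofs of Theorems 6, 2 and 3

We prove the four inequalities of Theorem 6.

**$\mathcal K_\star\lesssim\mathcal C$.** Given $z\in Z$, take $v=Jz$. Then $[v]=[v-z]+[z]$, and $[z]$ vanishes off $\Gamma$. On every face of a cell $K$, we have $\tau_\star\le1+(\sigma_Kh_K)^{-1}$. Thus (4.4) gives
$$
\|u-v\|_\sigma^2+a_\star(v,v)\lesssim X(u,z)^2+\|[z]\|_\Gamma^2.
$$

**$\mathcal C\lesssim\mathcal K_\star$.** Lemmas 8 and 9 give $z\in Z$ with $X(u,z)^2\lesssim\mathcal K_\star(u)$. This settles Case A.

In Case B, let $v$ attain $\mathcal K_\star(u)$, and put $\zeta=v-z$. Then $\|\zeta\|_{1,\sigma}^2\lesssim\mathcal K_\star(u)$, and $[\zeta]=[v]$ off $\Gamma$. With $\xi=(x-x_P)/H$, the divergence theorem gives
$$
\gamma\|\zeta\|_{\partial P}^2\le\int_P\big(dH^{-1}\zeta^2+2\zeta\,\xi\cdot\nabla_h\zeta\big)-\int_{\mathcal F\cap P}(\xi\cdot n)[\zeta^2].
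$$
Here $H^{-1}\lesssim\sigma_P$ and $|[\zeta^2]|\le[v]^2+2|[v]||\zeta^\sharp|$. By (4.5), $\sum_P\|\zeta\|_{\partial P}^2\lesssim\mathcal K_\star(u)$. Since $[z]=[v]-[\zeta]$, we conclude that $\|[z]\|_\Gamma^2\lesssim\mathcal K_\star(u)$.

**$\mathcal C\lesssim\mu\mathcal E$.** Lemmas 8 and 9 give $z\in Z$ with $X(u,z)^2\lesssim\mathcal E(u)$. In Case B, (6.4) also gives $\|[z]\|_\Gamma^2\lesssim p^2\mathcal E(u)$.

**$\mathcal E\lesssim\mu\mathcal C$.** Let $z\in Z$, $X=X(u,z)$ and $e_m=\psi_m-z$. By (4.6),
$$
\mathcal E(u)=\big\langle(\sigma(u-\psi_m),u-z)+b_m(\psi_m,z)-R_m(z)\big\rangle.
$$
By (2.2),
$$
b_m(\psi_m,z)=-(e_m,\omega_m\cdot\nabla_hz)+\int_\Gamma(\omega_m\cdot n)e_m^{\rm up}[z]+|z|_m^2.
$$
Use $\|e_m\|_\sigma\le\|u-\psi_m\|_\sigma+X$, then (3.1), and (4.7) with $v=u$. We obtain
$$
\mathcal E(u)\lesssim\mathcal E(u)^{1/2}X+X^2+\|[z]\|_\Gamma^2+\|[z]\|_\Gamma\Big\langle\int_\Gamma|\omega_m\cdot n||e_m^{\rm up}|^2\Big\rangle^{1/2}.
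$$
In Case A, $[z]=0$, so $\mathcal E(u)\lesssim X^2$. In Case B, (6.3) and Young's inequality give $\mathcal E(u)\lesssim X^2+p^2\|[z]\|_\Gamma^2$. Taking the infimum over $z$ completes the proof of Theorem 6. ∎

Theorem 6 gives $\mu^{-1}\mathcal K_\star\lesssim\mathcal E\lesssim\mu\mathcal K_\star$. Lemma 5 now proves Theorem 3 and the statement about $\mathsf M_\star$ in Theorem 2.

**Fully consistent DSA.** In Case A, the proof of $\mathcal E\simeq\mathcal C$ uses (2.3) only after averaging over $m$. Its only test functions are $\psi_m$, $\Pi z$ and $\omega_m\cdot\Pi q$. All three are admissible when $\psi_m$ is the Galerkin solution defining $\tilde T$. The same proof therefore gives
$$
\tilde{\mathcal E}(u):=(\sigma(u-\tilde Tu),u)\simeq\mathcal C(u)\simeq\mathcal E(u).
$$
The Galerkin space is invariant under $\omega\mapsto-\omega$, so $\tilde{\mathsf S}=\sigma_s(I-\tilde Tc)$ is symmetric. As in Lemma 5, $(\tilde{\mathsf S}u,u)=W+\tilde{\mathcal E}(cu)\simeq(\mathsf Su,u)$. Since $\mathsf M_{\rm FC}=\tilde{\mathsf S}^{-1}\mathsf S$, Theorem 2 follows. ∎

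## 8. The MIP iteration

### Proof of Theorem 1

Define the lifting $\mathsf Lv\in V^d$ by
$$
(\mathsf Lv,q)=\int_{\mathcal F}[v]\{q\}\cdot n\qquad\forall q\in V^d,
$$
and put $\mathsf Gv=\nabla_hv-\mathsf Lv$. By (2.1) and the definition of $\tau$, every $q\in V^d$ satisfies
$$
\int_{\mathcal F}\tau^{-1}|\{Dq\}|^2\le\sum_K\frac{\vartheta^2h_KD_K}{C_{\rm tr}p^2}\|q\|_{\partial K}^2\le\vartheta^2\|q\|_D^2.
$$
Testing the lifting with $D\mathsf Lv$ therefore gives $\|\mathsf Lv\|_D^2\le\vartheta^2\int_{\mathcal F}\tau[v]^2$. Since
$$
a_{\rm MIP}(v,v)=\|\nabla_hv\|_D^2-2(D\nabla_hv,\mathsf Lv)+\int_{\mathcal F}\tau[v]^2,
$$
we obtain both
$$
a_{\rm MIP}(v,v)\simeq\|\nabla_hv\|_D^2+\int_{\mathcal F}\tau[v]^2\tag{8.1}
$$
and
$$
a_{\rm MIP}(v,v)\ge\|\mathsf Gv\|_D^2+(1-\vartheta^2)\int_{\mathcal F}\beta[v]^2.\tag{8.2}
$$

(i) For $v\in V$, split the upwind flux into its average and jump parts:
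$$
b_m(\psi_m,v)=-(\psi_m,\omega_m\cdot\mathsf Gv)+\tfrac12\int_{\mathcal F}|\omega_m\cdot n|[\psi_m][v].
$$
Using (2.3) and $\langle\omega_m\rangle=0$, we find
$$
\mathcal E(u)=\Big\langle\big(\sigma(u-\psi_m),\ u-v+\sigma^{-1}\omega_m\cdot\mathsf Gv\big)+\tfrac12\int_{\mathcal F}|\omega_m\cdot n|[\psi_m][v]\Big\rangle.
$$
Cauchy–Schwarz, (3.1) and the moment conditions give
$$
\mathcal E(u)\le\|u-v\|_\sigma^2+\|\mathsf Gv\|_D^2+\int_{\mathcal F}\beta[v]^2.
$$
By (8.2),
$$
\mathcal E\le(1-\vartheta^2)^{-1}\mathcal K_{\rm MIP}.\tag{8.3}
$$
Every medium belongs to Case A for some $\Lambda$, so $\mathcal E$ is positive definite by Theorem 6. Lemma 5 proves (i).

(ii) Neighbouring cells now have comparable sizes and cross sections. On every face of $K$, therefore,
$$
\tau\lesssim1+\frac{p^2}{\sigma_Kh_K}\le\big(1+\min\{p,\mathrm{Kn}\}\big)\Big(1+\frac{p+1}{\sigma_Kh_K}\Big).
$$
For $z\in H_0^1(\Omega)$, take $v=Jz$, so that $[v]=[v-z]$. By (8.1), (4.4) and Theorem 6,
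$$
\mathcal K_{\rm MIP}\lesssim\big(1+\min\{p,\mathrm{Kn}\}\big)\,\mathcal C\lesssim\big(1+\min\{p,\mathrm{Kn}\}\big)\,\mathcal E.
$$
Combine this with (8.3) and Lemma 5. ∎

### Proof of Proposition 4

By Lemma 5, it suffices to find $u$ for which $\mathcal E(u)/\mathcal K_{\rm MIP}(u)$ is small. In both examples, Theorem 6 gives $\mathcal E(u)\lesssim a_\star(u,u)$. Let $\nu\ge2$ be an integer.

(i) Take the single cell $\Omega=(-1,1)^2$, with $p=\nu^3$ and $\sigma=\nu^4$. Put $k=p-\nu$, and let $L_j$ be the Legendre polynomials. Define $u(x,y)=f(x)g(y)\in V$ by
$$
f=\sqrt k\,(L_k-L_{k-2}),\qquad g=(\nu+1)^{-2}\sum_{j=0}^\nu(2j+1)L_j.
$$
Then $f(\pm1)=0$ and $\|f\|\lesssim1$. The identity $f'=\sqrt k(2k-1)L_{k-1}$ gives $\|f'\|\lesssim\nu^3$. Also $g(1)=1$, $|g(-1)|\le1$ and $\|g\|\lesssim\nu^{-1}$. The $L^2$ Markov inequality gives $\|g'\|\lesssim\nu$. Hence
$$
a_\star(u,u)\lesssim\nu^{-4}(\nu^4+\nu^2)+1\lesssim1.
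$$

For $v\in V$, put $\hat v(y)=\sqrt k\int_{-1}^1v(x,y)L_k(x)\,dx$. This polynomial has degree at most $\nu$, and $|\hat v(y)|\le\|v(\cdot,y)\|$. Moreover, $\hat u(1)\ge\frac12$.

Every polynomial $\pi$ of degree at most $\nu$ satisfies $|\pi(1)|^2\le\frac12(\nu+1)^2\|\pi\|^2$. Since $\tau\gtrsim p^2/\sigma=\nu^2$, (8.1) gives
$$
\|u-v\|_\sigma^2+a_{\rm MIP}(v,v)\gtrsim\nu^2|\hat u(1)-\hat v(1)|^2+\nu^2|\hat v(1)|^2\gtrsim\nu^2.
$$
Thus $\lambda_{\min}(\mathsf M_{\rm MIP})\lesssim\nu^{-2}=p^{-2/3}$.

(ii) Take $\Omega=(-1,1)\times(0,1)$, with $\sigma=1$ for $x<0$ and $\sigma=\nu^2$ for $x>0$. Use square cells of side $1/\nu$ and $p=1$. The two unit squares satisfy Case B with constants independent of $\nu$.

Let $K$ be a cell immediately to the right of $x=0$, with centre at height $y_0$, and let $K'$ be its left neighbour. Put $u=\nu(y-y_0)$ on $K$ and $u=0$ elsewhere. Since $\tau_\star\le2$ on $\partial K$, we have $a_\star(u,u)\lesssim\nu^{-1}$.

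Given $v\in V$, write $\partial_yv=\nu s$ on $K$ and $\partial_yv=\nu s'$ on $K'$. On the common face, $\tau\gtrsim\nu$. Using (8.1), keep only the mass term on $K$, the penalty on that face, and the gradient term on $K'$:
$$
\|u-v\|_\sigma^2+a_{\rm MIP}(v,v)\gtrsim(1-s)^2+(s-s')^2+(s')^2\ge\tfrac13.
$$
Thus $\lambda_{\min}(\mathsf M_{\rm MIP})\lesssim\nu^{-1}=(\max\sigma/\min\sigma)^{-1/2}$. ∎

## 9. Scope

The constants are uniform but have not been optimised. As $\mathrm{Kn}\to0$ with constant coefficients, the $O(\mathrm{Kn})$ factor of [6] is sharper than Theorem 1. For MIP in Case A, the worst growth of $\lambda_{\min}^{-1}$ lies between $p^{2/3}$ and $p$. I do not know whether the dependence on $p$ in Theorem 3 is necessary.

Theorem 3 allows arbitrarily thin *cells*, but its constant depends on the lower bound for the optical thickness of the *blocks*. It makes no uniform claim for voids or vanishingly thin layers next to thick material, where degradation of DSA is documented [4, 22]. Anisotropic scattering and cells of unbounded aspect ratio are not treated.
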